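\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\ii}{\mathrm i}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\sr}{\mathsf r}
\newcommand{\cc}{\mathsf c}

\title{Unitarity of the SoV Transform for $\mathrm{SL}(n,\mathbb C)$ Spin Chains\\ in the Gelfand--Tsetlin Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the transform to the Gelfand--Tsetlin separated variables is unitary for $\mathrm{SL}(n,\C)$ spin chains of any rank and length, with an arbitrary irreducible unitary representation at each site. The proof realizes a chain of $N$ sites inside one representation of $\mathrm{GL}(nN,\C)$. We also show that the analogous statement for Sklyanin's operator is false for $n=3$, $N\ge2$.
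\end{abstract}

\noindent\emph{Key words:} spin chains; separation of variables; quantum minors; Whittaker models

\noindent\emph{Mathematics Subject Classification:} 81R12; 22E46; 17B37

\section{Introduction}

Separation of variables (SoV) \cite{Sk95} is the main tool for integrable models that have no pseudo-vacuum. One diagonalizes a commuting family of operators built from the monodromy matrix and takes the zeros of their eigenvalues as new coordinates. In an infinite-dimensional Hilbert space this step is justified only when the eigenfunctions are known to be orthogonal and complete, that is, when the SoV transform is unitary.

In rank one the problem is well understood. Kozlowski treated the Toda chain \cite{Koz}, and Derkachov, Kozlowski and Manashov the $\mathrm{SL}(2,\mathbb R)$ chain \cite{DKoM}. For the principal series $\mathrm{SL}(2,\C)$ chain, the eigenfunctions of the entries $B$ and $A$ of the monodromy matrix were found in \cite{DKM,DM}, and Manashov \cite{Man} proved unitarity of both transforms using Gustafson integrals. Later work concerns open $\mathrm{SL}(2,\C)$ chains \cite{ADV1,ADV2,KA}.

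In higher rank two families of operators generalize these entries. The first consists of nested quantum minors of the monodromy matrix. Their zeros are the Gelfand--Tsetlin variables, in which the Yangian is realized by difference operators \cite{GKLO}; for their role in SoV see \cite{RV}. Eigenfunctions of quantum minors for the principal series $\mathrm{SL}(n,\C)$ chain were constructed by Valinevich, Derkachov, Kulish and Uvarov \cite{VDKU}. The case of one site was studied in \cite{Val,Ant}, with orthogonality checked for $n=3,4$ in \cite{Ant}. For one site the spectral decomposition follows from the branching laws for $\mathrm{GL}(n)\supset \mathrm{GL}(n-1)$ \cite{Ven,Ner}. We know of no completeness theorem for $n\ge3$ and more than one site. The second family is generated by Sklyanin's operator \cite{Sk96}, whose eigenfunctions for $n=3$ were constructed in \cite{DV}.

Here we prove unitarity for the first family, for all $n$ and $N$ and all irreducible unitary representations at the sites. There are two versions, an $A$ system and a $B$ system (Theorems~\ref{thA} and~\ref{thB}). In both the joint spectrum is simple, and we determine it explicitly. For $n=2$ and the principal series the transforms agree with those of \cite{Man} up to a phase. Complementary series are covered too, which seems to be new even for $n=2$. For the second family we show that unitarity fails already for $n=3$ (Proposition~\ref{nogo}).

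We do not use Gustafson integrals. We obtain the Hilbert space of the chain and the SoV space as two reductions of one representation of $\mathrm{GL}(nN,\C)$, and then prove that the two reductions are isometric. Several ingredients are borrowed. The realization of the Yangian through $\mathfrak{gl}_{nN}$ comes from the theory of finite $W$-algebras \cite{RS,BK}. The comparison of reductions is a Hilbert space version of the root exchange used for automorphic forms \cite{JPSS,GGS}. The spectrum is computed, as in \cite{Ven}, from Sahi's theorem on the mirabolic subgroup and the Whittaker--Plancherel theorem.

Section~\ref{s2} describes the model. In Section~\ref{s3} we construct the two reductions and diagonalize the minors on the second one. Section~\ref{s4} compares their scalar products. The main theorems are stated and proved in Section~\ref{s5} and summarized in Section~\ref{s6}. The appendix contains the comparison with \cite{Man}.

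\section{$\mathrm{SL}(n,\C)$ spin chains}\label{s2}

Put $G_m=\mathrm{GL}(m,\C)$, and let $\mathscr D$ be the set of pairs
\[
x=\ii\ell/2+\nu,\qquad \bar x=-\ii\ell/2+\nu,\qquad \ell\in\mathbb Z,\quad\nu\in\mathbb R .
\]
The characters $\chi_{m,y}=\det^{-\ii y}\,\overline{\det}^{\,-\ii\bar y}$ of $G_m$ are defined also for complex $\nu$, and are unitary for $y\in\mathscr D$. The sign $\times$ denotes normalized induction from a block upper triangular subgroup. The irreducible unitary representations of $G_m$ are exactly the $\times$-products, in any order, of unitary characters and of Stein representations $\chi_{l,y+\ii\tau}\times\chi_{l,y-\ii\tau}$, where $y\in\mathscr D$ and $\nu$ is shifted by $\pm\ii\tau$, $0<\tau<1/2$ \cite{Vog}. The principal series is $\pi_x=\chi_{1,x_1}\times\dots\times\chi_{1,x_m}$, $x\in\mathscr D^m$.

Fix $n\ge2$, $N\ge1$ and irreducible unitary representations $\pi_1,\dots,\pi_N$ of $G_n$. Their central characters play the role of impurity parameters. The Hilbert space of the chain is $\HH_N=\pi_1\otimes\dots\otimes\pi_N$, and $\HH_N^\infty$ is its subspace of $G_n^N$-smooth vectors. Let $E^{(a)}_{ij}$ and $\bar E^{(a)}_{ij}$ be the holomorphic and antiholomorphic generators at the site $a$, so that $E_{ij}^\dagger=-\bar E_{ij}$. The $L$-operators and the monodromy matrix are
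\[
L_a(u)_{ij}=u\delta_{ij}-\ii E^{(a)}_{ij},\qquad T(u)=L_1(u)\cdots L_N(u).
\]
Every formula below has an antiholomorphic copy with the same proof, which we omit.

Let $t(u)$ be $T(u)$ or a matrix $u-\ii E$ of any size. Its quantum minor with rows $I=(i_1,\dots,i_k)$ and columns $J=(j_1,\dots,j_k)$ is the ordered product
\[
t^I_J(u)=\sum_{w\in\mathfrak S_k}\operatorname{sgn}w\,\prod_{l=1}^k t_{i_{w(l)}j_l}\Big(u+\ii l-\ii\,\frac{k+1}2\Big).
\]
We use the following standard facts \cite[Chapters 1 and 7]{Mol}.
\begin{itemize}
\item A minor is antisymmetric in its rows and in its columns, and commutes with its own entries. The minors of $T(u)$ are given in terms of those of the $L_a(u)$ by the Cauchy--Binet formula, with all arguments equal to $u$.
\item For a fixed splitting $J=J'\sqcup J''$ there is the Laplace expansion
\begin{equation}\label{laplace}
t^I_J(u)=\sum_{I=I'\sqcup I''}\pm\, t^{I'}_{J'}\big(u-\ii|J''|/2\big)\,t^{I''}_{J''}\big(u+\ii|J'|/2\big).
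\end{equation}
The expansion for a fixed splitting of the rows has the opposite shifts.
\item The commutator of the (total) generator $E_{\alpha\beta}$ with a minor is the minor with row $\beta$ replaced by $\alpha$, minus the minor with column $\alpha$ replaced by $\beta$.
\item The full minor of $u-\ii E$, the Capelli determinant, acts on $\chi_{m_1,y_1}\times\dots\times\chi_{m_r,y_r}$ by the scalar $\prod_s\langle u-y_s\rangle_{m_s}$, where $\langle v\rangle_m=\prod_{l=1}^m\big(v+\ii l-\ii\frac{m+1}2\big)$.
\end{itemize}
With our choice of shifts, $T^I_J(u)^\dagger=\bar T^I_J(u^*)$.

We study two commuting families, in which $k$ and $j$ run from $1$ to $n-1$:
\[
A_k(u)=T^{1,2,\dots,k}_{1,2,\dots,k}(u)\qquad\text{and}\qquad
B_k(u)=T^{1,2,\dots,k}_{n,2,\dots,k}(u),\quad \hat p_j=-\ii\sum_aE^{(a)}_{jn}.
\]
The polynomial $A_k$ is monic of degree $kN$, and $B_k(u)=\hat p_1u^{kN-1}+\cdots$. For $n=2$ these are the entries $A$ and $B$ of the monodromy matrix and the total momentum.

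The spectrum will be expressed through the irreducible unitary representation
\begin{equation}\label{Pi}
\Pi=\pi_1\times\dots\times\pi_N=\chi_{m_1,y_1}\times\dots\times\chi_{m_r,y_r}
\end{equation}
of $G_{nN}$, where a Stein representation counts as two factors. For $0\le k\le n$ put
\begin{equation}\label{dk}
d_k=\sum_{s=1}^r\min(m_s,n-k)-(n-k)N,\qquad
\varphi_k(u)=\prod_{s:\ m_s>n-k}\langle u-y_s\rangle_{m_s-n+k}.
\end{equation}
Then $d_0=d_n=0$ and $d_k+\deg\varphi_k=kN$. Each site makes a nonnegative contribution to $d_k$. For $0<k<n$ this contribution is positive unless the representation at the site is a character. If all $m_s=1$, as for the principal series, then $d_k=kN$ and $\varphi_k=1$ for $k<n$.

\section{Eigenfunctions}\label{s3}

We label the basis of $\C^{nN}$ by pairs $(a,i)$, where $a$ is the site and $1\le i\le n$. Put
\[
\I_k=\{(a,i):\ i\le k\},\qquad \I_k^-=\I_k\setminus\{(N,1)\}.
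\]
For a set of indices $D$, let $G(D)\subset G_{nN}$ be the general linear group of the corresponding coordinates. For disjoint sets $D$ and $C$ put
\[
V(D,C)=\Big\{1+\sum_{\alpha\in D,\ \gamma\in C}v_{\alpha\gamma}e_{\alpha\gamma}\Big\}.
\]
This is a vector group, with the measure $\prod {\rm d}^2v_{\alpha\gamma}/\pi$, which is self-dual for $\psi(z)={\rm e}^{\ii(z+\bar z)}$.

Draw arrows $(a,i)\to(a+1,i)$, and one more arrow $(N,n)\to(N,1)$, which matters only for the $B$ system. Each group $V(D,C)$ carries the character $\psi\big(\sum v_{\gamma'\gamma}\big)$, where the sum is over the arrows $\gamma\to\gamma'$ from $C$ to $D$. We denote this character by $\psi$ as well. Let $t(u)=u-\ii E$ be the $nN\times nN$ matrix of generators of $\Pi$. In the character $\psi$ the off-diagonal entry $t_{\alpha\gamma}$ equals $1$ if $\gamma\to\alpha$ is an arrow, and $0$ otherwise.

\subsection{Reductions}

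By a \emph{form} we mean a continuous nonnegative Hermitian form $q$ on the Fr\'echet space $\Pi^\infty$ of smooth vectors, and we write $q(f)=q(f,f)$. An example is $q_0(f)=\|f\|^2$. Let $\E_q=\Pi^\infty/\ker q$ be the Fr\'echet quotient, $[f]_q$ the class of $f$, and $\HH_q$ the Hilbert completion of $\E_q$.

A subgroup \emph{preserves} $q$ if it multiplies $q$ by a positive character. After correction by this character it acts unitarily on $\HH_q$, and $\E_q$ consists of smooth vectors. For the unipotent groups below the character is always trivial.

Suppose that a vector group $V$ preserves $q$. Then $q(vf,f')$ is the Fourier transform of a finite measure $\mu_{f,f'}$ on $\widehat V$. We call $q$ \emph{regular at $V$} if all these measures have continuous densities in one neighbourhood of $\psi$. The value of the density at $\psi$ is denoted by $q[V](f,f')$ and is called the \emph{reduction} of $q$. When the matrix element is integrable,
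\[
q[V](f,f')=\int_Vq(vf,f')\,\overline{\psi(v)}\,{\rm d}v .
\]
The reduction is a pointwise limit of forms, so it is continuous by the Banach--Steinhaus theorem. It vanishes on $\ker q$, and $V$ acts on $\E_{q[V]}$ by $\psi$. An element that preserves $q$, normalizes $V$ and fixes $\psi$ preserves $q[V]$. Its multiplier acquires the Jacobian of its action on $V$ as an extra factor.

\begin{Lemma}\label{reg}
\textup{(i)} If a Lie subgroup $L$ preserves $q$ and normalizes $V$, and the $L$-orbit of $\psi$ is open, then $q$ is regular at $V$.

\textup{(ii)} If $q$ is regular at $V_1$ and at the direct product $V_1V_2$, then $q[V_1]$ is regular at $V_2$, and $q[V_1][V_2]=q[V_1V_2]$.
\end{Lemma}

\begin{proof}
(i) Up to a character of $g\in L$, the measure $\mu_{gf,gf'}$ is the image of $\mu_{f,f'}$ under $g$. Differentiating in $g$, we see that any product of vector fields from $\operatorname{Lie}L$ maps $\mu_{f,f'}$ to a finite measure. These fields span the tangent spaces of the open orbit, so $\mu_{f,f'}$ is smooth there.

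(ii) Since $\|Z vf\|$ grows polynomially in $v$ for every $Z$ in the enveloping algebra, Schwartz functions $\phi$ on $V_2$ act on $\Pi^\infty$. Let $\hat\phi$ be supported near $\psi$, and let $\rho(\xi_1,\xi_2)$ be the joint density of $\mu_{f,f'}$. Then
\[
\int\phi(v)\,q[V_1](vf,f')\,{\rm d}v=q[V_1]\big(\Pi(\phi)f,f'\big)=\int\hat\phi(\xi_2)\rho(\psi,\xi_2)\,{\rm d}\xi_2 .
\]
Thus $\rho(\psi,\cdot)$ is the density for $q[V_1]$ near $\psi$.
\end{proof}

\subsection{The chain as a reduction}

Let $q$ be preserved by $G(\I_k)$. Write $S_a$ for the set of indices of $\I_k$ at the site $a$, and $S_{>a}=\bigcup_{b>a}S_b$. The \emph{block reduction} $\mathsf b_k(q)$ is obtained by reducing successively along $V(S_{>a},S_a)$ for $a=1,\dots,N-1$. The same definition with $\I_k^-$ gives $\mathsf b_k^-(q)$.

Before step $a$ the form is preserved by $G(S_{>a})\ltimes V(S_{>a},S_a)$ and by $G_k$ acting diagonally on $S_1,\dots,S_a$. The character $\psi$ corresponds to a matrix of maximal rank, so its orbit is open. Hence every step is regular.

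In the rest of this subsection $k=n$. Let $U$ be the block lower unitriangular group, which is generated by the groups $V(S_{>a},S_a)$. Their characters extend to a character $\psi$ of $U$. For $I,J\subset\{1,\dots,n\}$ with $|I|=|J|$, let $\M^I_J(u)$ be the minor of $t(u)$ obtained by deleting the rows $(1,i)$, $i\notin I$, and the columns $(N,j)$, $j\notin J$. By the commutation rule of Section~\ref{s2}, \emph{$\M^I_J(u)$ commutes with $U$}.

\begin{Lemma}\label{chain}
There is a map $\mathcal J\colon\Pi^\infty\to\HH_N$ with $\mathsf b_n(q_0)(f)=\|\mathcal Jf\|^2$. For $f\in C_c^\infty(U;\HH_N^\infty)\subset\Pi^\infty$,
\begin{equation}\label{J}
\mathcal Jf=\int_Uf(g)\,\overline{\psi(g)}\,{\rm d}g,\qquad \mathcal J\M^I_J(u)f=\pm\,T^I_J(u)\,\mathcal Jf .
\end{equation}
In particular, every vector of $\HH_N^\infty$ has the form $\mathcal Jf$ with such an $f$, and $\HH_{\mathsf b_n(q_0)}=\HH_N$.
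\end{Lemma}

\begin{proof}
Realize $\Pi=\pi_1\times\Pi'$ on $L^2(V(S_{>1},S_1);\pi_1\otimes\Pi')$ and take the Fourier transform $\hat f$. The group $G(S_{>1})$ acts on $\hat f$ through $\Pi'$ and by moving the argument, and the orbit of $\psi$ is open. So if $f$ is smooth for this group, then $\hat f$ is a smooth function near $\psi$, and the first reduction equals $\|\hat f(\psi)\|^2$. The vector $\hat f(\psi)$ is smooth for the stabilizer $G(S_{>2})\ltimes V(S_{>2},S_2)$, which acts on it through $\Pi'$ up to a positive character. We can therefore repeat the argument for $\Pi'$. After $N-1$ steps we obtain $\mathcal J$ and the first formula in \eqref{J}.

Let $\mathcal U$ be the enveloping algebra. Since $\M^I_J$ commutes with $U$, the vector $\mathcal J\M^I_Jf$ is the value at $Z=\M^I_J$ of
\[
Z\mapsto\int_U\big(Z\,\Pi(g)f\big)(1)\,\overline{\psi(g)}\,{\rm d}g .
\]
This map vanishes on $\mathfrak u^+\mathcal U$, where $\mathfrak u^+$ is the block upper nilradical. Integration by parts shows that it also vanishes on $\mathcal U(X-\psi(X))$ for $X\in\operatorname{Lie}U$. We compute modulo these two subspaces.

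Expand $\M^I_J$ by \eqref{laplace} with $J''=S_1$. If the left factor contains a row from $S_1$, then expansion along that row shows that the term lies in $\mathfrak u^+\mathcal U$. So we may assume that the right factor contains all the rows $(1,i)$, $i\in I$. Expand it by rows, with these rows on the left. The last factor now has commuting entries from $\operatorname{Lie}U$, and we replace them by their values $0$ and $1$. The result is
\[
\M^I_J(u)\equiv\pm\sum_K t^{(1,I)}_{(1,K)}\big(u+\ii n(N-1)/2\big)\,\M'^{K}_{J}\big(u-\ii n/2\big),
\]
where $\M'$ is the analogous minor for the sites $2,\dots,N$. The signs are those for commuting entries, where they combine into a common sign by elimination of the unit blocks.

The two factors commute, so we may iterate. We obtain the Cauchy--Binet sum with the argument $u+\ii n(N+1-2a)/2$ at the site $a$. By the normalization of the induction, $E_{(a,i),(a,j)}$ acts at the identity as $E^{(a)}_{ij}+\delta_{ij}\,n(N+1-2a)/2$. This cancels the shift.
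\end{proof}

\subsection{Layer operators}

Let $q$ be preserved by $G(D)$, and let $c_1\to\dots\to c_l$ be a string of arrows in $D$. The \emph{string reduction} of $q$ is obtained by reducing successively along $V(D\setminus\{c_1,\dots,c_b\},c_b)$ for $b=1,\dots,l-1$. Each step is regular by Lemma~\ref{reg}. The result $q'$ is preserved by $G(D')\ltimes V(D',c_l)$, where $D'=D\setminus\{c_1,\dots,c_l\}$.

To find $\HH_{q'}$ we need two known theorems. Let $P_m=G_{m-1}\ltimes\C^{m-1}\subset G_m$ be the group of matrices with first row $(1,0,\dots,0)$. For a representation $\sigma$ of $G_{m-1}$, let $\mathsf E\sigma$ be its trivial extension to $P_m$. For a representation $\tau$ of $P_{m-1}$ put $\mathsf I\tau=\operatorname{Ind}_{P_{m-1}\ltimes\C^{m-1}}^{P_m}(\tau\otimes\psi)$. Let $\mathsf W_m$ be the representation of $G_m$ unitarily induced from the generic character $\psi$ of the lower unitriangular group $Z_m$.

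\begin{itemize}
\item[(S)] \cite{Sa1,Sa2}, see also \cite{GS}. If $\pi=\chi_{m_1,y_1}\times\dots\times\chi_{m_r,y_r}$ is a product of unitary characters and Stein representations, then its restriction to $P$ is irreducible and equivalent to $\mathsf I^{r-1}\mathsf E\pi^{(1)}$. Here $\pi^{(j)}$ is the product of the $\chi_{m_s-j,y_s}$ over those $s$ with $m_s>j$.

\item[(W)] \cite[Chapter 15]{Wal}, \cite[Section 2.14]{BP}. One has $\mathsf W_m\cong\int^\oplus\pi_x\,{\rm d}\mu_m(x)$ over $\mathscr D^m/\mathfrak S_m$, with multiplicity one. The Plancherel measure is the image of
\begin{equation}\label{mu}
{\rm d}\mu_m(x)=\frac1{(2\pi)^m\,m!}\prod_{i<j}(x_i-x_j)(\bar x_i-\bar x_j)\prod_{j=1}^m\mathcal Dx_j,\qquad \int\mathcal Dx=\sum_{\ell\in\mathbb Z}\int_{\mathbb R}{\rm d}\nu .
\end{equation}
\end{itemize}
We write $\mathcal L_m=L^2_{\rm sym}(\mathscr D^m,\mu_m)$, with $\mathcal L_0=\C$.

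\begin{Lemma}\label{string}
\textup{(i)} Let $R,C\subset D$ be sets of equal size with $c_1\notin R$, $c_2,\dots,c_l\in R$ and $c_1,\dots,c_{l-1}\in C$. Let $R'$ and $C'$ be obtained by deleting these elements. Then the projection $\E_q\to\E_{q'}$ intertwines $t^R_C(u)$ with $\pm t^{R'}_{C'}(u)$, where each minor is built from the generators of the corresponding unitary action.

\textup{(ii)} Suppose that $\HH_q\cong\mathsf I^j\mathsf E\sigma\otimes\mathcal L$ under $G(D\setminus c_1)\ltimes V(D\setminus c_1,c_1)$, where $j\ge l-1$ and $\mathcal L$ is a multiplicity space. Then $\HH_{q'}\cong(\sigma\times\mathsf W_{j-l+1})\otimes\mathcal L$ under $G(D')$. The projection is an iterated evaluation of smooth functions at the identity, so it commutes with bounded operators on $\mathcal L$.
\end{Lemma}

\begin{proof}
(i) Consider one step, and expand by \eqref{laplace} with $J'=\{c_1\}$. On the reduced space $t_{\alpha c_1}$ acts as $\delta_{\alpha c_2}$. What remains is the minor without the row $c_2$ and the column $c_1$, at the argument $u+\ii/2$. The step multiplies the multiplier of $g\in G(D\setminus\{c_1,c_2\})$ by $|\det g|^2$. Passing to the unitary action therefore subtracts $1/2$ from each diagonal generator, which cancels the shift.

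(ii) The space $\mathsf I\tau\otimes\mathcal L$ consists of $L^2$ sections over the nonzero characters of $\C^{m-1}$, and this group acts by multiplication. Smooth vectors are smooth sections, so the reduction is the squared norm of the value at the identity. The values of vectors from $\E_q$ are dense in $\tau\otimes\mathcal L$, because $\E_q$ is dense and invariant. Thus one step turns $\mathsf I\tau\otimes\mathcal L$ into $\tau\otimes\mathcal L$. Finally, by induction in stages, the restriction of $\mathsf I^{d}\mathsf E\sigma$ from $P_m$ to $G_{m-1}$ is $\sigma\times\mathsf W_d$.
\end{proof}

Let $\mathsf s_k$ be the reduction along the string $(1,k)\to\dots\to(N,k)$ in $\I_k$, and let $\mathsf s_k^-$ be the same in $\I_k^-$. (For $\mathsf s_1^-$ the string stops at $(N-1,1)$.) Let $\mathsf s^+$ be the reduction along $(1,n)\to\dots\to(N,n)\to(N,1)$ in $\I_n$. Put
\[
q^A=\mathsf s_1\cdots\mathsf s_{n-1}\mathsf s_n(q_0),\qquad q^B=\mathsf s_1^-\cdots\mathsf s_{n-1}^-\mathsf s^+(q_0).
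\]
Whenever the $B$ system is considered, we assume that some $\pi_a$ is not a character. Then $d_k\ge1$ for $0<k<n$.

\begin{Proposition}\label{diag}
There are unitary identifications $\HH_{q^A}=\bigotimes_{k=1}^{n-1}\mathcal L_{d_k}$ and $\HH_{q^B}=\bigotimes_{k=1}^{n-1}\mathcal L_{d_k-1}$ such that, for all $f\in\Pi^\infty$,
\begin{align*}
\big[\M^{1,2,\dots,k}_{1,2,\dots,k}(u)f\big]_{q^A}&=\pm\,\varphi_k(u)\prod_{j=1}^{d_k}(u-x_{kj})\,[f]_{q^A},\\
\big[\M^{1,2,\dots,k}_{n,2,\dots,k}(u)f\big]_{q^B}&=\pm\,\varphi_k(u)\prod_{j=1}^{d_k-1}(u-x_{kj})\,[f]_{q^B}.
\end{align*}
\end{Proposition}

\begin{proof}
We show by descending induction on $k$ that the Hilbert space of $\mathsf s_{k+1}\cdots\mathsf s_n(q_0)$, as a representation of $G(\I_k)$, is
\begin{equation}\label{level}
\big(\Pi^{(n-k)}\times\mathsf W_{d_k}\big)\otimes\bigotimes_{k<j<n}\mathcal L_{d_j}.
\end{equation}
For $k=n$ this is trivial. By (W), the first factor in \eqref{level} is the direct integral of the representations $\Pi^{(n-k)}\times\pi_{x_k}$ over $x_k\in\mathscr D^{d_k}/\mathfrak S_{d_k}$. By \eqref{dk}, each of them is a product of $d_{k-1}+N$ characters. By (S), each restricts to the \emph{same} representation $\mathsf I^{d_{k-1}+N-1}\mathsf E\Pi^{(n-k+1)}$ of $P$. The equivalences can be chosen measurably in $x_k$ \cite[Proposition 8.1.7]{Dix}. So the restriction of the first factor to $P$ is this representation tensored with $\mathcal L_{d_k}$. Lemma~\ref{string}(ii) now gives \eqref{level} for $k-1$. The case $k=0$ is the required identification.

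By Lemma~\ref{string}(i), the reductions $\mathsf s_n,\dots,\mathsf s_{k+1}$ turn $\M^{1,\dots,k}_{1,\dots,k}(u)$ into $\pm$ the Capelli determinant of $G(\I_k)$. On the smooth vectors of \eqref{level} this determinant is multiplication by $\varphi_k(u)\prod_j(u-x_{kj})$. The remaining projections commute with the indicator functions of bounded sets of $x_k$, so they preserve this relation.

For $q^B$ the first string is longer by one and the last is shorter by one. The same induction gives \eqref{level} for $G(\I_k^-)$, $0<k<n$, with each $d_j$ replaced by $d_j-1$. The minor $\M^{1,2,\dots,k}_{n,2,\dots,k}$ lacks the row $(1,n)$ and the column $(N,1)$, and contains the other rows and columns of the long string. So Lemma~\ref{string}(i) applies and turns it into $\pm$ the Capelli determinant of $G(\I_k^-)$.
\end{proof}

The equivalences in (S) are unique up to a phase, so the identifications are canonical up to a phase depending on $x$.

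For the principal series they can be written as integrals, although the proofs below do not need this. Order $\I_n$ string by string, starting from the $n$-th, and realize $\Pi$ and the $\pi_x$ by Whittaker functions, normed in $L^2(Z\backslash P)$. Then (S) is the restriction of functions to $P$, and (W) is the pairing with Whittaker functions. For almost all $x$ this gives
\[
[f]_{q^A}(x)=\mathrm{const}\cdot\big(\Lambda(x_1)\cdots\Lambda(x_{n-1})W_f\big)(1).
\]
The layer operator $\Lambda(x_k)$ takes values in the Whittaker model of $\pi_{x_k}$. It is defined by the Rankin--Selberg integral
\[
\big(\Lambda(x_k)W,W'\big)=\int_{Z_{kN}\backslash G_{kN}}W\begin{pmatrix}1_N&0\\0&g\end{pmatrix}\overline{W'(g)}\,|\det g|^{1-N}\,{\rm d}g,
\]
which converges absolutely \cite{Jac}.

\section{Scalar products}\label{s4}

We now compare the block reduction with the string reductions. An \emph{exchange} from $q$ to $q'$ is an isometric bijection $F\colon\E_q\to\E_{q'}$ of the form
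\begin{equation}\label{exch}
F[f]_q=\int_Y\overline{\psi(y)}\,[yf]_{q'}\,{\rm d}y,
\end{equation}
where $Y=V(D,C)$ is a subgroup of $U$ and the integral converges absolutely in the Fr\'echet space $\E_{q'}$. By the closed graph theorem $F$ is continuous. Hence a composition of exchanges is an iterated integral of the same kind. We write $q\sim q'$ if such a composition leads from $q$ to $q'$.

Exchanges can be carried through further reductions.
\begin{itemize}
\item[(T)] Let $V$ preserve $q$, let $V'\cong V$ preserve $q'$, and let the isomorphism match their characters. Suppose that $F$ intertwines $V$ with $V'$ and that $q$ is regular at $V$. Then $q'$ is regular at $V'$, and $F$ induces an isometric bijection $\E_{q[V]}\to\E_{q'[V']}$ given by the same integral.
\end{itemize}
Indeed, $F$ is a bijection that preserves the measures $\mu_{f,f'}$, and the projection $\E_{q'}\to\E_{q'[V']}$ is continuous. The same holds for compositions of exchanges.

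\begin{Lemma}\label{heis}
Let $X$ and $Y\subset U$ be vector groups isomorphic to $\C^d$ that preserve $q$, with $X$ carrying the trivial character. Suppose that $yx=\psi(y\cdot x)\,xy$ on $\E_q$. Then $q$ is regular at $X$ and at $Y$, and \eqref{exch} is an exchange from $q[Y]$ to $q[X]$.
\end{Lemma}

\begin{proof}
Twisting the action of $Y$ by $\overline\psi$, we may assume that its character is trivial. By the Stone--von Neumann theorem $\HH_q=L^2(Y;\mathcal L)$, where $Y$ acts by translations and $x\in X$ by multiplication by $\psi(y\cdot x)$. A class $[f]_q$ is a smooth vector, hence a Schwartz function $\Phi_f(y)$. This proves regularity and gives
\[
q[X](f)=\|\Phi_f(0)\|^2,\qquad q[Y](f)=\Big\|\int_Y\Phi_f(y)\,{\rm d}y\Big\|^2 .
\]
So $\E_{q[X]}$ and $\E_{q[Y]}$ are isometrically embedded in $\mathcal L$.

By the Dixmier--Malliavin theorem \cite{DMa}, every $f\in\Pi^\infty$ is a finite sum of vectors $\Pi(\phi)f'$ with $\phi\in C_c^\infty(X)$ and $f'\in\Pi^\infty$. For such a vector $\Phi_f=\hat\phi\,\Phi_{f'}$, that is, $[yf]_{q[X]}=\hat\phi(y)[yf']_{q[X]}$. Therefore the integral \eqref{exch} converges in $\E_{q[X]}$, to the class of $\Pi(\hat\phi)f'$. Its image in $\mathcal L$ is $\int\Phi_f$, so $\E_{q[Y]}\subset\E_{q[X]}$. Interchanging $X$ and $Y$ gives the opposite inclusion.
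\end{proof}

\begin{Lemma}\label{swap}
Let $\{c\}$, $R$, $D$ be disjoint, let $c\to c'$ be an arrow with $c'\in D$, and suppose that $Y=V(c',R)\subset U$. Let $q$ be preserved by $G(D)$, $V(D,R)$ and $V(R\cup D,c)$, and regular at $V(D,R\cup c)$. Then \eqref{exch} is an exchange
\[
\text{from}\quad q[V(D,R\cup c)]\quad\text{to}\quad q[V(R\cup D,c)]\,[V(D\setminus c',R)],
\]
and the last two reductions are regular.
\end{Lemma}

\begin{proof}
By Lemma~\ref{reg}(i), applied to the groups $G(D)$ and $G(D)\ltimes V(D,R)$, the form $q$ is regular at $V(D,c)$ and at $V(R\cup D,c)$. Put $q_1=q[V(D,c)]$, $X=V(R,c)$ and $Z=V(D\setminus c',R)$. The groups $X$, $Y$, $Z$ commute with $V(D,c)$, so they preserve $q_1$.

The commutator of $y\in Y$ and $x\in X$ is $1+(y\cdot x)e_{c'c}$, which acts on $\E_{q_1}$ by $\psi(y\cdot x)$. The group $Z$ commutes with $Y$. It commutes with $X$ modulo $V(D\setminus c',c)$, which acts trivially on $\E_{q_1}$. By Lemmas~\ref{reg}(ii) and~\ref{heis},
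\[
q[V(D,R\cup c)]=q_1[YZ]=q_1[Y][Z],\qquad q[V(R\cup D,c)]=q_1[X].
\]
Lemma~\ref{heis} gives an exchange from $q_1[Y]$ to $q_1[X]$, and it commutes with $Z$. It remains to apply (T).
\end{proof}

\begin{Proposition}\label{sort}
\textup{(i)} If $k\ge2$ and $q$ is preserved by $G(\I_k)$, then $\mathsf b_k(q)\sim\mathsf b_{k-1}\mathsf s_k(q)$. If $q$ is preserved by $G(\I_k^-)$, then $\mathsf b_k^-(q)\sim\mathsf b^-_{k-1}\mathsf s^-_k(q)$.

\textup{(ii)} Let $V'=V\big(\{(N,j):j<n\},(N,n)\big)$. Then $\big(\mathsf b_{n-1}\mathsf s_n(q_0)\big)[V']\sim\mathsf b_{n-1}^-\mathsf s^+(q_0)$.
\end{Proposition}

\begin{proof}
(i) The two cases are treated together, and for $N=1$ there is nothing to prove. Put $c_a=(a,k)$, $R_a=S_a\setminus c_a$ and
\[
D_{ab}=R_{a+1}\cup\dots\cup R_N\cup\{c_{b+1},\dots,c_N\},\qquad \sr_{ab}=V(D_{ab},R_a),\qquad \cc_{ab}=V(D_{ab},c_b).
\]
A word in these groups, read from left to right, denotes successive reductions of $q$. A bracket denotes the reduction along a product. For $1\le a\le b\le N-1$ consider
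\begin{equation}\label{word}
w_{ab}=\cc_{01}\cdots\cc_{0,b-1}\ \ \sr_{1b}\cdots\sr_{a-1,b}\ \ \underline{(\sr_{ab}\cc_{ab})}\ \ \sr_{a+1,b+1}\cdots\sr_{b,b+1}\ \prod_{e=b+1}^{N-1}(\sr_{ee}\cc_{ee}).
\end{equation}
The word $w_{11}$ is the block reduction, and all its steps are regular.

Assume that all steps of $w_{ab}$ are regular. The form obtained from the part to the left of the underlined bracket is preserved by $G(D_{ab})$, $\sr_{ab}$ and $\cc_{a-1,b}$. Indeed, these groups normalize all the earlier groups and fix their characters. Apply Lemma~\ref{swap} with $D=D_{ab}$, $R=R_a$, $c=c_b$. It gives an exchange $F$, with $Y=V(c_{b+1},R_a)\subset U$, that makes the replacement
\begin{equation}\label{move}
(\sr_{ab}\cc_{ab})\ \longmapsto\ \cc_{a-1,b}\ \sr_{a,b+1}.
\end{equation}

We must carry $F$ through the rest of the word. All groups to the right of the bracket lie in the subgroup $Q\subset G(D_{ab})$ of matrices whose rows $R_{a+1}\cup\{c_{b+1}\}$ are those of the identity. The group $Q$ normalizes the groups on both sides of \eqref{move} and fixes their characters, so it preserves both forms. For $g\in Q$ and $y\in Y$ we have $g^{-1}yg=zy$, where $z\in\sr_{a,b+1}$ has zero entries in the rows $R_{a+1}$. Such a $z$ acts trivially on the target of $F$. By \eqref{exch}, $F$ commutes with $Q$. So (T) applies to each remaining step in turn, and these steps stay regular.

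If $a>1$, the new word contains $\sr_{a-1,b}\,\cc_{a-1,b}$. The character of the product of these two groups has rank $|R_{a-1}|+1$, so its $G(D_{a-1,b})$-orbit is open. By Lemma~\ref{reg} the new word equals $w_{a-1,b}$, and all its steps are regular. If $a=1$ and $b<N-1$, the new word is $w_{b+1,b+1}$. The last move, with $a=1$ and $b=N-1$, gives $\cc_{01}\cdots\cc_{0,N-1}\,\sr_{1N}\cdots\sr_{N-1,N}$. This is the string reduction followed by the block reduction at level $k-1$.

(ii) Take $k=n$, $c_{N+1}=(N,1)$ and $D_{a,N+1}=D_{aN}\setminus c_{N+1}$. Then $V'=\cc_{N-1,N}$. For $N=1$ the two forms are equal. For $N\ge2$, append $\cc_{N-1,N}$ to the last word of part (i).

The character of $\sr_{N-1,N}\cc_{N-1,N}$ is given by an invertible matrix and a nonzero vector. Its orbit is open under the product of $G(R_N)$ and the group $G_{n-1}$ acting diagonally on $R_1,\dots,R_{N-1}$. So these two steps form a regular bracket. We now make the moves \eqref{move} with $b=N$ and $a=N-1,\dots,1$, justified exactly as before. The result is $\cc_{01}\cdots\cc_{0N}\,\sr_{1,N+1}\cdots\sr_{N-1,N+1}$, which is $\mathsf b_{n-1}^-\mathsf s^+(q_0)$.
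\end{proof}

Since $\mathsf b_1=\mathsf s_1$ and $\mathsf b_1^-=\mathsf s_1^-$, repeated use of the proposition gives
\begin{equation}\label{equiv}
\mathsf b_n(q_0)\sim q^A,\qquad \big(\mathsf b_{n-1}\mathsf s_n(q_0)\big)[V']\sim q^B .
\end{equation}

\section{SoV representation}\label{s5}

With $d_k$ from \eqref{dk} and the measure \eqref{mu}, the SoV spaces are
\begin{gather*}
\HH^A=\bigotimes_{k=1}^{n-1}L^2_{\rm sym}\big(\mathscr D^{d_k},\mu_{d_k}\big),\\
\HH^B=L^2\Big(\C^{n-1},\prod_j{\rm d}^2p_j/\pi\Big)\otimes\bigotimes_{k=1}^{n-1}L^2_{\rm sym}\big(\mathscr D^{d_k-1},\mu_{d_k-1}\big).
\end{gather*}

\subsection{$A$ system}

By Lemma~\ref{chain} and Proposition~\ref{diag}, the first equivalence in \eqref{equiv} defines a transform
\begin{equation}\label{FA}
\mathcal F^A(\mathcal Jf)=\int\cdots\int\overline{\psi(y_1)\cdots\psi(y_l)}\;[y_l\cdots y_1f]_{q^A}\,{\rm d}y_l\cdots{\rm d}y_1\ \in\HH^A .
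\end{equation}
The variables $y_j$ run over the subgroups of $U$ that occur in the proof of Proposition~\ref{sort}.

\begin{Theorem}\label{thA}
Let $n\ge2$ and $N\ge1$, and let $\pi_1,\dots,\pi_N$ be any irreducible unitary representations of $\mathrm{GL}(n,\C)$. Then $\mathcal F^A$ extends to a unitary operator from $\HH_N$ onto $\HH^A$. For $h\in\HH_N^\infty$ and $1\le k\le n-1$,
\[
\mathcal F^AA_k(u)h=\varphi_k(u)\prod_{j=1}^{d_k}(u-x_{kj})\,\mathcal F^Ah,\qquad
\mathcal F^A\bar A_k(\bar u)h=\bar\varphi_k(\bar u)\prod_{j=1}^{d_k}(\bar u-\bar x_{kj})\,\mathcal F^Ah ,
\]
where $\bar\varphi_k$ is given by \eqref{dk} with $\bar y_s$ in place of $y_s$.
\end{Theorem}

\begin{proof}
The map \eqref{FA} is an isometric bijection between $\mathcal J(\Pi^\infty)$ and $\E_{q^A}$. These subspaces are dense in $\HH_N$ and $\HH^A$, so the map extends to a unitary operator.

Write $h=\mathcal Jf$ with $f\in C_c^\infty(U;\HH_N^\infty)$. By Lemma~\ref{chain}, $A_k(u)h=\pm\mathcal J\M f$, where $\M=\M^{1,\dots,k}_{1,\dots,k}(u)$. Since $\M$ commutes with all the $y_j$ in \eqref{FA}, Proposition~\ref{diag} applies to the integrand. On every bounded set of $x$ the eigenvalue is a bounded multiplier and can be taken out of the integrals. This proves the formula up to sign. The sign is $+$ because both sides are monic in $u$.
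\end{proof}

\subsection{$B$ system}

\begin{Theorem}\label{thB}
In the setting of Theorem~\ref{thA}, suppose that at least one $\pi_a$ is not one-dimensional. Then formula \eqref{FB} below defines a unitary operator $\mathcal F^B$ from $\HH_N$ onto $\HH^B$. For $h\in\HH_N^\infty$ and $1\le j,k\le n-1$,
\[
\mathcal F^B\hat p_jh=p_j\,\mathcal F^Bh,\qquad
\mathcal F^BB_k(u)h=p_1\,\varphi_k(u)\prod_{l=1}^{d_k-1}(u-x_{kl})\,\mathcal F^Bh,
\]
and the antiholomorphic copies of these relations hold.
\end{Theorem}

The assumption is necessary, since otherwise $\HH_N=\C$ and $B_k=0$.

\begin{proof}
Embed $G_n$ diagonally in $G_{nN}$. It preserves $\mathsf b_n(q_0)$, and by \eqref{J} it acts on $\HH_N$ by the tensor product representation. Let $V\subset G_n$ be the group generated by the momenta $\hat p_j$, with the character that corresponds to $p=(1,0,\dots,0)$. The form $\mathsf b_n(q_0)$ is regular at $V$, because $G_{n-1}\subset G_n$ acts transitively on the nonzero momenta.

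Let $F$ be the composition of exchanges from $\mathsf b_n(q_0)$ to $q'=\mathsf b_{n-1}\mathsf s_n(q_0)$. We claim that $F$ intertwines $V$ with the group $V'$ of Proposition~\ref{sort}. Take $I=\{1,\dots,n-1\}$ and $J=\{1,\dots,n\}\setminus\{j\}$, and let $Z_j$ be the coefficient of $u^{(n-1)N-1}$ in $\M^I_J(u)$. Lemmas~\ref{chain} and~\ref{string}(i) give, for $f\in C_c^\infty(U;\HH_N^\infty)$ and $f'\in\Pi^\infty$,
\[
\mathcal JZ_jf=\pm\hat p_j\mathcal Jf,\qquad [Z_jf']_{q'}=\pm\,t_{(N,j),(N,n)}[f']_{q'} .
\]
Both signs are the same as for commuting entries. They agree, as one sees by evaluating the minor on the numerical matrix $u+\sum_{a<N,\,i}e_{(a+1,i),(a,i)}+e_{(N,j),(N,n)}$. Since $Z_j$ commutes with $U$, the map $F$ intertwines the generators of $V$ and $V'$ on $\HH_N^\infty$. This space is a core for the generators of $V$, and the claim follows.

By (T) and \eqref{equiv}, the space $\E_{\mathsf b_n(q_0)[V]}$ is mapped isometrically onto $\E_{q^B}$ by an integral of the form \eqref{FA}. We thus obtain a map
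\[
\mathcal F_0\colon\ \mathcal J(\Pi^\infty)\to\bigotimes_k\mathcal L_{d_k-1}
\]
with dense range, such that $\|\mathcal F_0h\|^2$ is the spectral density of $h$ at the momentum $(1,0,\dots,0)$. As in Theorem~\ref{thA}, on $\HH_N^\infty$ it takes $B_k(u)$ to multiplication by $\pm\varphi_k(u)\prod_l(u-x_{kl})$. The sign is $+$ because the leading coefficient $\hat p_1$ goes to $1$.

For $p_1\ne0$, let $s_p\in G_{n-1}\subset G_n$ be the identity matrix with its first row replaced by $(p_1,\dots,p_{n-1})$. Put
\begin{equation}\label{FB}
(\mathcal F^Bh)(p)=|p_1|^{-1}\,\mathcal F_0(s_ph).
\end{equation}
Conjugation by $s_p$ moves the momentum $p$ to $(1,0,\dots,0)$, with Jacobian $|p_1|^2$, and multiplies $B_k(u)$ by $p_1$. This proves the intertwining relations and shows that $\|(\mathcal F^Bh)(p)\|^2$ is the spectral density of $h$ at $p$.

The set $p_1=0$ carries no spectral mass. Indeed, if $\pi_a$ is not a character, then $E^{(a)}_{1n}$ has no kernel by the Howe--Moore theorem \cite{HM}. Its spectrum is then absolutely continuous by covariance under the diagonal torus. The same is true of $\hat p_1$, whose spectral measures on product vectors are convolutions. Hence $\mathcal F^B$ is an isometry.

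The closure of its range is invariant under multiplication by the characters of $V$, so it is a direct integral of subspaces over $p$. Let $f$ run over a countable dense subset of $\Pi^\infty$. Then the vectors $\mathcal F_0(s_p\mathcal Jf)$ are dense in the fibre for every $p$ with $p_1\neq0$. Therefore $\mathcal F^B$ is onto.
\end{proof}

\subsection{Sklyanin's operator}

Let $n=3$. Put $a_j(u)=T_{j3}(u)$ and $b_j(u)=T^{12}_{j3}(u)$ for $j=1,2$, and
\[
\mathsf B(u,v)=a_1(u)b_1(v)+a_2(u)b_2(v).
\]
In our normalization the operator of \cite{Sk96,DV} is $\mathsf B(u)=\mathsf B(u,u+\ii/2)$. The companion operator $\mathsf C(u)=\mathsf B(u,u-\ii/2)$ is known from the study of scalar products in higher rank \cite{GLRV}.

\begin{Proposition}\label{nogo}
Let $N\ge2$, and let all $\pi_a$ belong to the principal series. No unitary map from $\HH_N$ to an $L^2$ space takes both $\mathsf B(u)$ and $\bar{\mathsf B}(\bar u)$, restricted to $\HH_N^\infty$, to multiplication operators.
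\end{Proposition}

\begin{proof}
The $a_j(u)$ are entries of the minors $b_k(v)$, so they commute with them. Hence $\bar{\mathsf B}(u^*)^\dagger=\mathsf C(u)$. A multiplication operator and its adjoint have the same domain, so a map as in the statement would also diagonalize $\mathsf C(u)$. We would then have $[\mathsf B(u),\mathsf C(u')]=0$.

The vector $(a_1,a_2)$ is part of a column of $T(u)$. The vector $(b_2,-b_1)$ is part of a column of the quantum comatrix, which satisfies the $RTT$ relation after the change $u\mapsto-u$ \cite[Chapter 1]{Mol}. By this relation the symmetric parts of the tensors $a_j(u)a_k(u')$ and $b_j(v)b_k(v')$ are symmetric in the spectral parameters. Their antisymmetric parts are
\begin{align*}
a_1(u)a_2(u')-a_2(u)a_1(u')&=(u-u'+\ii)\,\alpha(u,u'),\\
b_1(v)b_2(v')-b_2(v)b_1(v')&=(v-v'-\ii)\,\beta(v,v'),
\end{align*}
with $\alpha$ and $\beta$ symmetric. The symmetric parts cancel in the commutator, and we get
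\[
[\mathsf B(u,v),\mathsf B(u',v')]=\ii\,(v-v'-u+u')\,\alpha(u,u')\,\beta(v,v').
\]
In particular, $[\mathsf B(u),\mathsf C(u')]=-\alpha(u,u')\,\beta(u+\ii/2,u'-\ii/2)$.

These are differential operators with polynomial coefficients, which have no zero divisors. So it suffices to check that $\alpha\ne0$ and $\beta\ne0$. The principal symbol of $L_a(u)$, with $u$ counted in degree one, is $u+X_a$, where $X_a$ runs over a dense set of nilpotent matrices. Take $X_a=0$ for $a>2$. For $(X_1,X_2)=(e_{21},e_{13})$ the symbol of $(a_1,a_2)$ is $u^{N-2}(u,1)$. For $(X_1,X_2)=(e_{13},e_{21})$ the symbol of $(b_1,b_2)$ is $-u^{2N-2}(1,u)$. In both cases the direction depends on $u$, so neither $\alpha$ nor $\beta$ vanishes.
\end{proof}

\section{Summary}\label{s6}

We have diagonalized the two families of quantum minors by unitary transforms, for every $\mathrm{SL}(n,\C)$ chain built from irreducible unitary representations. The space $\HH_N^\infty$ is nuclear, so by the Gelfand--Kostyuchenko theorem $(\mathcal F^Ah)(x)=\Phi_x(h)$ for almost all $x$, where $\Phi_x$ is a continuous functional on $\HH_N^\infty$. These functionals are joint generalized eigenfunctions of the $A_k$ and $\bar A_k$. They satisfy the completeness relation
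\[
\|h\|^2=\int|\Phi_x(h)|^2\prod_{k=1}^{n-1}{\rm d}\mu_{d_k}(x_k),
\]
and the surjectivity of $\mathcal F^A$ is their orthogonality relation. The eigenvalues determine each $x_k$ up to permutation, so the joint spectrum is simple. The same holds for the $B$ system. For the principal series there are $Nn(n-1)/2$ variables in each system, and the spectrum does not depend on the spins and impurities. For degenerate series some zeros of the eigenvalues are frozen at the zeros of $\varphi_k$.

The theorems construct commuting normal extensions of the operators defined on $\HH_N^\infty$. We have proved uniqueness of the resulting transform only for $n=2$ and the principal series. For $n\ge3$ we have not compared our eigenfunctions with the integrals of \cite{VDKU}, and we have not discussed the separated equations for the transfer matrices.

\appendix
\section{Comparison with rank one}

Let $n=2$, and let all $\pi_a$ belong to the principal series, so that $\HH_N=L^2(\C^N)$. This is the setting of \cite{Man}. The half-integer case considered there reduces to the integer one by the shift $(u,\bar u)\mapsto(u+\ii/4,\bar u-\ii/4)$. The spaces $\HH^A$ and $\HH^B$, including the constants in the measures, are those of \cite{Man}. The following statement shows that the unitary transforms of that paper are the inverses of ours, up to a phase. The monodromy argument is modelled on \cite{HO}.

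\begin{Proposition}
Two unitary operators from $L^2(\C^N)$ onto $\HH^A$ that satisfy the relations of Theorem~\ref{thA} on Schwartz functions differ by multiplication by a function of modulus one. The same holds for $\HH^B$ and Theorem~\ref{thB}.
\end{Proposition}

\begin{proof}
Let $\eta_a$ be the momentum at the site $a$, and put $\theta_a=\eta_a\partial_{\eta_a}$ and $\zeta_a=\eta_a/\eta_{a+1}$. In the momentum representation
\[
L_a(u)=\begin{pmatrix}u-\ii\theta_a+\alpha_a&\eta_a\\ \eta_a^{-1}\theta_a(\theta_a+\gamma_a)&u+\ii\theta_a+\beta_a\end{pmatrix}
\]
with constants $\alpha_a,\beta_a,\gamma_a$. For almost all values of the parameters, the kernel of either transform is a distribution that solves the holomorphic and antiholomorphic eigenvalue equations.

For the $A$ system put $m=N$, and consider the operator $A_1(u)$ in the coordinates $\zeta,\eta_N$. For the $B$ system put $m=N-1$. The kernel is then $\delta^2(p-\sum\eta_a)$ times a distribution in $\zeta$, on which $B_1(u)/p$ acts with $\theta_N=-\sum_{a<N}\theta_a$. In both cases the operator is a polynomial of total degree $m$ in $u,\theta_1,\dots,\theta_m$, with coefficients regular at $\zeta=0$. At $\zeta=0$ it equals $\prod_{a\le m}(u-\ii\theta_a+\alpha_a)$.

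We thus have $m$ commuting equations of orders $1,\dots,m$. Their symbols have no common zero other than $\theta=0$, except over a hypersurface that misses $\zeta=0$. Off this hypersurface the equations define a flat connection of rank $m!$, with logarithmic poles on the coordinate hyperplanes.

For generic $x$ there is a basis of solutions $\phi_w$, $w\in\mathfrak S_m$, near $\zeta=0$, with exponents $\theta_a=-\ii(x_{w(a)}+\alpha_a)$. The local monodromy acts on them by distinct characters. So any subspace invariant under monodromy is spanned by some of the $\phi_w$.

On the $\zeta_a$-axis, $a<m$, the only change in the operator is that the product of the factors $a$ and $a+1$ acquires the term $\zeta_a\theta_{a+1}(\theta_{a+1}+\gamma_{a+1})$. Continuation along this axis therefore acts on the span of $\phi_w$ and $\phi_{w(a,a+1)}$ by the monodromy of a Gauss hypergeometric equation. The differences between its exponents at $0$ and at $\infty$ have the form $\ii x_j+\mathrm{const}$. For generic $x$ they are not integers, so this monodromy is irreducible. Adjacent transpositions generate $\mathfrak S_m$, and hence the full monodromy is irreducible. The same is true in the antiholomorphic sector.

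On the open dense set $\Omega$ where the connection is nonsingular, a distribution solution is an invariant vector in the tensor product of the two monodromy representations. By Schur's lemma it is unique up to a scalar. So the two kernels are proportional on $\Omega$ for almost all parameters. Since $C_c^\infty(\Omega)$ is dense and both transforms are unitary, the coefficient has modulus one.
\end{proof}

\end{document}
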